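\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The Wigner construction for $D(G)$ from a single coaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majid and McCormack realised the irreps of the quantum double $D(G)$ of a finite group as sections of a quantum homogeneous bundle over a conjugacy class, and transferred these by averaging to $W$-valued fields on the group algebra as noncommutative spacetime. We give a short proof of their result. A section of the first bundle turns out to be the coaction of a vector in $W$ with some of its terms deleted, and averaging puts the missing terms back. Up to a scalar, the transfer map is therefore the coaction of $W$, and it is covariant and injective by the two comodule axioms. The same observation gives its image and the classification of irreps. No cocycles, character theory or semisimplicity are needed, and the proof holds over any field in which the averaging is defined.
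\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

Let $G$ be a finite group. A $G$-crossed module, a notion going back to Whitehead \cite{Whi}, is a representation $W$ of $G$ with a grading $W=\oplus_{h\in G}W_h$ for which $g\la W_h=W_{ghg^{-1}}$. These are the modules of the quantum double $D(G)$, and the irreducible ones label the quasiparticles of the Kitaev model \cite{Kit}. Each irrep $V_{\CC,\pi}$ is specified by a conjugacy class $\CC$ and an irrep $\pi$ of the centraliser $C_G$ of a point $r\in\CC$. This is due to \cite{Lus,DPR}, see \cite[Sec.~4.6]{CCC} for the history, \cite{Wit} for general fields, \cite{KSSB} for a model on equivariant functions and \cite{Wil} for a treatment by groupoids.

The two labels resemble the mass and spin of a relativistic particle \cite{Wig}, and the main result of Majid and McCormack \cite[Sec.~3]{MaMc} makes this resemblance precise. They consider two quantum homogeneous bundles with total space the dual Hopf algebra $D^\vee(G)$. The first has the `mass-shell' $\CC$ as its base and gives $V_{\CC,\pi}$ as a space of sections $E$. The second has the `spacetime' $\C G$ as its base and gives a space $E'$ of fields with values in a crossed module $W$. They show that averaging defines a covariant embedding $E\to E'$, that this `transfer map' is a mass-shell Fourier transform, and that its image is cut out by a momentum-dependent projector. A related passage from irreps to noncommutative waves for the double of the 2+1 Lorentz group is in \cite{IngSch}.

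The proof in \cite{MaMc} is the only one of the full result that we know of. It works out the coaction on $E$ in terms of a cocycle $\CC\times G\to C_G$ and matches this with the list of irreps, which is taken as known. It then works out the coactions on $E'$ and on two forms of an intermediate space $E^W$, and finally uses a family of central idempotents and Schur orthogonality to describe the image. We replace these steps by one lemma. The left coaction $\Delta_Lw$ of a suitable $w\in W$ is a sum over $G$, and a basic section in $E$ is the same sum taken only over $C_G$. Averaging the short sum over $G$ gives a multiple of the long one. Thus $E$ and its image in $E'$ are two copies of one crossed submodule of $W$, and the coaction on a space of sections never has to be computed.

The map from the long sum to the short one is the usual map of Frobenius reciprocity for comodules, see \cite{Doi} and, for quantum homogeneous bundles, \cite{GovZha}. The few lines by which we obtain irreducibility are the standard little group argument, as in \cite{Wit,Wil}, and are included so that the classification is not assumed. What we add is that averaging undoes the Frobenius map, and that this fact carries the whole construction.

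Section~\ref{secpre} recalls the definitions, in the conventions of \cite{MaMc}. Section~\ref{secWigner} contains the lemma and the main result, Proposition~\ref{propWigner}. This covers \cite[Lemmas~3.3, 3.4 and Corollaries~3.5, 3.7]{MaMc} and the criterion on $W$ in \cite[Lemma~3.6(iii)]{MaMc}. We also explain a correction needed to their Corollary~3.7 when $W$ contains the irrep more than once, and illustrate the proof for $G=S_3$. Section~\ref{secfield} restates the result in terms of free field equations.

\section{Algebraic preliminaries}\label{secpre}

We work over a field $k$, the case in \cite{MaMc} being $k=\C$. Statements involving the averaging map assume $|G|\ne0$ in $k$, and the others hold for any $k$. We write $|w|$ for the grade of a homogeneous vector, and formulae containing it are extended linearly. Fix a conjugacy class $\CC$, a point $r\in\CC$ with centraliser $C_G$, and elements $q_c$ with $q_crq_c^{-1}=c$ for $c\in\CC$ and $q_r=e$. Then $G$ is the disjoint union of the cosets $q_cC_G$.

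\subsection{Quantum double $D(G)$ and its dual}

The algebra $D(G)$ is the cross product of the function algebra $k(G)$ and the group algebra $kG$ with relations $g\delta_h=\delta_{ghg^{-1}}g$. It acts on a crossed module with $\delta_h$ the projection to grade $h$. The Hopf algebra $P=D^\vee(G)$ is $k(G)\tens kG$ with the tensor product algebra and counit, and
\begin{equation}\label{DvG}
\begin{gathered}
\Delta(\delta_g\tens h)=\sum_{ab=g}(\delta_a\tens bhb^{-1})\tens(\delta_b\tens h),\\
S(\delta_g\tens h)=\delta_{g^{-1}}\tens gh^{-1}g^{-1}.
\end{gathered}
\end{equation}
The basis dual to $\{\delta_g\tens h\}$ multiplies in the same way as the basis $\{g\delta_h\}$ of $D(G)$, so right $P$-comodules are the same as crossed modules. So are left $P$-comodules, on using the involution $S$ to change sides. The two coactions of a crossed module $W$ are
\begin{align}
\Delta_Rw&=\sum_{g\in G}g\la w\tens(\delta_g\tens|w|),\label{DeltaR}\\
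\Delta_Lw&=\sum_{g\in G}(\delta_{g^{-1}}\tens g|w|^{-1}g^{-1})\tens g\la w.\label{DeltaL}
\end{align}
For a representation $(V,\pi)$ of $C_G$, we let $V_{\CC,\pi}$ be the crossed module $kG\tens_{kC_G}V$, where $G$ acts by left multiplication and $|g\tens v|=grg^{-1}$.

\subsection{Quantum bundles}

Restriction of functions to $C_G$ gives a Hopf algebra quotient $H=k(C_G)\tens kG$ of $P$, and the counit of $kG$ gives another quotient $k(G)$. Pushing out (\ref{DeltaR}) to $H$ retains the grading and the action of $C_G$, while pushing out to $k(G)$ retains the action of $G$. Both quotients make $P$ a trivial quantum principal bundle in the sense of \cite{BrzMa,BegMa}, with bases $k(\CC)$ and $kG$ respectively. Indeed, one sees from (\ref{DvG}) that
\begin{align*}
k(\CC)\tens H&\to P,& \delta_c\tens(\delta_n\tens h)&\mapsto\delta_{q_cn}\tens h,\\
kG\tens k(G)&\to P,& x\tens\delta_g&\mapsto\delta_g\tens g^{-1}xg
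\end{align*}
are isomorphisms of right comodule algebras.

A representation $V$ of $C_G$ will always be regarded as a right $H$-comodule by placing it in grade $r$. (This is $V_{r,\pi}$ in \cite{MaMc}.) For such a $V$ and a crossed module $W$, the sections of the associated bundles are the spaces of invariants
\[ E=E(V)=(P\tens V)^H,\qquad E^W=(P\tens W)^H,\qquad E'=(P\tens W)^{k(G)} \]
for the tensor product right coactions. All three are left $P$-comodules by $\Delta\tens\id$, as is $P\tens W$ itself.

Comparing (\ref{DvG}) with (\ref{DeltaR}), the right coaction on $P\tens W$ corresponds to the action and grading
\begin{equation}\label{dot}
g\cdot(\delta_a\tens h\tens w)=\delta_{ag^{-1}}\tens ghg^{-1}\tens g\la w,\qquad |\delta_a\tens h\tens w|=h|w|,
\end{equation}
and similarly on $P\tens V$ with $g\in C_G$. So $E'$ consists of the $G$-fixed vectors in $\oplus_a\,\delta_a\tens kG\tens W$, while $E$ consists of the $C_G$-fixed vectors in the grade $e$ part $\oplus_a\,\delta_a\tens r^{-1}\tens V$. In each case the group permutes the summands freely, so a fixed vector amounts to an arbitrary component in one summand from each orbit. This gives linear isomorphisms
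\begin{align}
\sigma&:k(\CC)\tens V\to E,&\sigma(\delta_c\tens v)&=\sum_{n\in C_G}n\cdot(\delta_{q_c}\tens r^{-1}\tens v),\label{sigma}\\
\sigma'&:kG\tens W\to E',&\sigma'(x\tens w)&=\sum_{g\in G}g\cdot(\delta_e\tens x\tens w),\label{sigmap}
\end{align}
whose inverses are the trivialisations $\Theta$ of \cite{MaMc}. Finally, the normalised integral on $k(G)$ gives the averaging map
\[ \av:P\tens W\to E',\qquad \av(z)=\frac1{|G|}\sum_{g\in G}g\cdot z. \]
If $V$ is an $H$-subcomodule of $W$, which just means a $C_G$-submodule of $W_r$, then the {\em transfer map} is the composite of the inclusion $E\subseteq E^W$ with $\av$.

\section{Wigner construction for irreps of $D(G)$}\label{secWigner}

\subsection{The transfer map as a coaction}

Our starting point is that the sum in (\ref{DeltaL}) is an instance of the sum in (\ref{sigmap}),
\begin{equation}\label{key}
\Delta_Lw=\sum_{g\in G}g\cdot(\delta_e\tens|w|^{-1}\tens w)=\sigma'(|w|^{-1}\tens w).
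\end{equation}
For a $C_G$-submodule $V\subseteq W_r$, we put
\[ \gen V=\sum_{g\in G}g\la V=\bigoplus_{c\in\CC}q_c\la V, \]
where the sum is direct because $q_c\la V\subseteq W_c$. This is a crossed submodule of $W$ with grade $r$ part $V$.

\begin{lemma}\label{lemkey}
Let $W$ be a crossed module, $V\subseteq W_r$ a $C_G$-submodule and $p:W\to W$ the projection to grade $r$. Then $\gamma=(\id\tens p)\Delta_L$ restricts to an isomorphism $\gen V\to E(V)$ of left $P$-comodules, and
\[ \gamma(q_c\la v)=\sigma(\delta_c\tens v),\qquad \av\circ\gamma=\frac{|C_G|}{|G|}\,\Delta_L\quad\text{on }\gen V. \]
\end{lemma}

\begin{proof}
Let $w=q_c\la v$ and $z=\delta_{q_c}\tens r^{-1}\tens v$ for $c\in\CC$ and $v\in V$. Then $q_c\cdot z=\delta_e\tens c^{-1}\tens w$, so (\ref{key}) and (\ref{sigma}) read
\[ \Delta_Lw=\sum_{g\in G}g\cdot z,\qquad \sigma(\delta_c\tens v)=\sum_{g\in C_G}g\cdot z. \]
The last tensor factor of $g\cdot z$ has grade $grg^{-1}$. Hence $\id\tens p$ keeps exactly the terms with $g\in C_G$ and sends the first sum to the second. Each $g\cdot z$ has average $|G|^{-1}\Delta_Lw$, so $\av$ sends the second sum to $|C_G|/|G|$ times the first. This proves both formulae. The first formula shows that $\gamma:\gen V\to E(V)$ is bijective, since $\sigma$ is. It is a comodule map because $(\Delta\tens\id)\Delta_L=(\id\tens\Delta_L)\Delta_L$ and $p$ acts only on the last factor.
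\end{proof}

\subsection{Irreps and their transfer to the bundle $E'$ over $kG$}

As in \cite{MaMc}, the mass-shell Fourier transform $\CF_\CC^{-1}:k(\CC)\to kG$ and the covariant form of an element of $k(\CC)\tens W$ are defined by
\[ \CF^{-1}_\CC(\delta_c)=c^{-1},\qquad (\delta_c\tens w)_{cov}=\delta_c\tens q_c\la w. \]
The covariant form of a linear map $\Pi:W\to W$ is
\[ \Pi^{cov}(\delta_c\tens w)=\delta_c\tens q_c\la\Pi(q_c^{-1}\la w). \]
From now on we identify $E$ with $k(\CC)\tens V$ by $\sigma$, and $E'$ with $kG\tens W$ by $\sigma'$.

\begin{proposition}[Wigner construction]\label{propWigner}
Let $(V,\pi)$ be a representation of $C_G$ and $E=E(V)$.

\noindent (i) $E\cong V_{\CC,\pi}$, and this is irreducible iff $\pi$ is. With a base point fixed in each class, every irreducible $D^\vee(G)$-comodule arises in this way, for a unique $\CC$ and a unique $\pi$ up to isomorphism.

\noindent (ii) A $D^\vee(G)$-comodule $W$ contains a copy of $V$ as an $H$-subcomodule iff it contains a copy of $V_{\CC,\pi}$ as a $D^\vee(G)$-subcomodule.

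\noindent (iii) For any such $V\subseteq W$, the transfer map $E\to E'$ is an embedding of left $D^\vee(G)$-comodules. It sends $s=f\tens v$ to
\[ \frac{|C_G|}{|G|}\sum_{c\in\CC}f(c)\,c^{-1}\tens q_c\la v=\frac{|C_G|}{|G|}(\CF_\CC^{-1}\tens\id)(s_{cov}). \]

\noindent (iv) For any linear projection $\Pi$ of $W$ onto $V$, the transfer map gives an isomorphism of left $D^\vee(G)$-comodules
\[ E\cong(\CF^{-1}_\CC\tens\id)\ker(\id-\Pi^{cov})\subseteq kG\tens W. \]
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lemkey} to $W=V_{\CC,\pi}$, where $W_r=V$ and $\gen V=W$, to obtain $E\cong V_{\CC,\pi}$. A crossed submodule $N\subseteq\gen V$ has $N_c=q_c\la N_r$ for all $c\in\CC$, and so $N=\gen{N_r}$. Hence $N\mapsto N_r$ is a bijection from the crossed submodules of $\gen V$ to the $C_G$-submodules of $V$, which gives the criterion for irreducibility. If $W$ is any irreducible crossed module, choose a class with $W_r\neq0$. Then $W=\gen{W_r}\cong E(W_r)$ by the lemma. Uniqueness holds because $\CC$ is the set of grades that occur and $V$ is the part of grade $r$.

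(ii) If $V\subseteq W_r$ then $W$ contains $\gen V\cong E\cong V_{\CC,\pi}$. For the converse, take the part of grade $r$.

(iii) By the lemma, the transfer map is $\frac{|C_G|}{|G|}\Delta_L\circ\gamma^{-1}$. The coaction $\Delta_L:W\to P\tens W$ is a comodule map by coassociativity and is injective by the counit axiom, so the transfer map has the same two properties. For the formula, $\gamma^{-1}$ sends $\delta_c\tens v$ to $q_c\la v$, and by (\ref{key}), $\Delta_L$ sends this to $c^{-1}\tens q_c\la v$.

(iv) The vectors fixed by $q_c\Pi q_c^{-1}$ are those in $q_c\la V$. Hence $\ker(\id-\Pi^{cov})=\oplus_c\,\delta_c\tens q_c\la V=\{s_{cov}\ |\ s\in E\}$, and we apply (iii).
\end{proof}

This completes the proof of the main result. It remains to see what (iv) says for the particular projector used in \cite{MaMc}. For $k=\C$ and $\pi$ irreducible, this is
\[ P_{r,\pi}=\delta_rP_\pi\in D(G),\qquad P_\pi=\frac{\dim V}{|C_G|}\sum_{n\in C_G}\mathrm{Tr}_\pi(n^{-1})\,n. \]
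We recall that $P_\pi$ acts as the identity in the irrep $\pi$ and as zero in every other irrep of $C_G$ \cite[Sec.~2.6, Thm.~8]{Ser}.

\begin{corollary}\label{corproj}
Let $k=\C$ and let the irrep $\pi$ have multiplicity $m$ in $W_r$. Then $(\CF_\CC^{-1}\tens\id)\ker(\id-P_{r,\pi}^{cov})$ is a subcomodule of $E'$ isomorphic to $E^{\oplus m}$. When $m=1$, for example when $W=V_{\CC,\pi}$, it is the image of the transfer map $E\to E'$.
\end{corollary}

\begin{proof}
$P_{r,\pi}$ projects $W$ onto the $\pi$-isotypic component $V^{\oplus m}$ of $W_r$. Apply Proposition~\ref{propWigner}(iv) to this component, noting that $E(V^{\oplus m})=E(V)^{\oplus m}$.
\end{proof}

\begin{remark}
In \cite[Corollary~3.7]{MaMc} this space is identified with $E$ with no condition on $m$. That cannot hold for $m>1$, as one sees already for $G=\{e\}$ and $W=\C^2$. For general $W$ one has to project onto the chosen copy of $V$, as in the Poincar\'e group case \cite[Sec.~3.1]{MaMc}. This is what Proposition~\ref{propWigner}(iv) does, with no restriction on $W$.
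\end{remark}

\begin{example}\rm
Let $G=S_3$ with $u=(12)$ and $r=(123)$, so that $\CC=\{r,r^{-1}\}$ and $C_G=\Z_3$. We take $q_{r^{-1}}=u$ and $\pi(r)=\omega$, where $\omega\in\C$ and $\omega^3=1$. Then $W=V_{\CC,\pi}$ has a basis $w_+\in V$ and $w_-=u\la w_+$ with grades $r^{\pm1}$, and
\[ \Delta_Lw_+=\sum_{i=0}^2\omega^i\,\delta_{r^{-i}}\tens r^{-1}\tens w_+\ +\ \sum_{i=0}^2\omega^i\,\delta_{r^{-i}u}\tens r\tens w_-. \]
The first sum is the section $\delta_r\tens w_+$ of $E$. The action (\ref{dot}) of $r$ fixes each sum and that of $u$ interchanges them, so each has average $\frac12\Delta_Lw_+$, which is the field $\frac12r^{-1}\tens w_+$. The image of the transfer map is spanned by this and $r\tens w_-$.

Both sums lie in $E^W$, so $\av$ is not injective on all of $E^W$, contrary to a step in the proof of \cite[Lemma~3.4]{MaMc}. The statement of that lemma concerns only $E$ and is not affected.
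\end{example}

\section{Free field equations}\label{secfield}

By Proposition~\ref{propWigner}(iv), a field $s=\sum_{x\in G}x\tens s_x$ in $kG\tens W$ comes from $E$ iff
\begin{equation}\label{field}
s_x=0\ \text{ for }x\notin\CC^{-1},\qquad q_c\la\Pi(q_c^{-1}\la s_{c^{-1}})=s_{c^{-1}}\ \text{ for }c\in\CC.
\end{equation}
The regular Laplacians of \cite[Sec.~4.3]{MaMc} have the form $\square x=\lambda(x)x$, where $\lambda(x)=\lambda(y)$ exactly when $y$ is conjugate to $x$ or $x^{-1}$. For these, the wave equation $(\square\tens\id)s=\lambda(r)s$ says that $s$ is supported on $\CC\cup\CC^{-1}$. This is the first condition in (\ref{field}) if $\CC=\CC^{-1}$. Otherwise one also has to discard the part supported on $\CC$, which is the analogue of choosing positive energy.

It is left open in \cite[Sec.~4.3]{MaMc} whether a covariant derivative on $E'$ can do the work of the projector. For the canonical choice of $W$, equation (\ref{key}) suggests one that replaces both conditions in (\ref{field}). We recall that a differential calculus $(\Omega^1,\extd)$ on $kG$ is connected if $\ker\extd=k1$, and we identify $\Omega^1\tens_{kG}E'$ with $\Omega^1\tens W$.

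\begin{corollary}
Let $W=V_{\CC,\pi}$ and let $(\Omega^1,\extd)$ be a connected calculus on $kG$. Then
\[ \nabla(x\tens w)=\extd(x|w|)\,|w|^{-1}\tens w \]
is a left covariant derivative on $E'$, and the image of the transfer map is the space of solutions of $\nabla s=0$.
\end{corollary}

\begin{proof}
The Leibniz rule for $\extd$ gives $\nabla(yx\tens w)=(\extd y)x\tens w+y\nabla(x\tens w)$, as required. Write $s=\sum_ia_i\tens w_i$ for a homogeneous basis $\{w_i\}$ of $W$. Then $\nabla s=0$ iff $\extd(a_i|w_i|)=0$ for all $i$, that is, iff each $a_i$ is a multiple of $|w_i|^{-1}$. By (\ref{key}) this says that $s\in\Delta_L(W)$, which is the image of the transfer map by Lemma~\ref{lemkey}, since $\gen V=W$.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lemkey} has a simple geometric reading. Sections in $E$ are already equivariant under the `translations', and averaging over the `Lorentz group' $G$ preserves this property. The result is equivariant under the whole quantum group and so is determined by a single vector of $W$. The reason that $W$ has room for all of $E$ is that it is a comodule of all of $D^\vee(G)$, and hence contains the irrep as soon as it contains $V$. This differs from the usual fields on Minkowski space, whose values lie in a finite-dimensional representation of the Lorentz group alone.

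The further bundle $E^\star=(P\tens W)^{kG}$ over $k(G)$ in \cite[Sec.~3.6]{MaMc} fits into the same picture. It is the grade $e$ part of $P\tens W$ for (\ref{dot}), and averaging with respect to $kG$ is the projection onto this part. The transfer map $E\to E^\star$ is therefore just an inclusion, which explains why $E\to E'$ factors through $E^\star$. We have not considered the separate results of \cite{MaMc} on quantum Riemannian geometry and braided racks.

\begin{thebibliography}{99}

\bibitem{BegMa} E.J. Beggs and S. Majid, {\em Quantum Riemannian Geometry}, Grundlehren der mathematischen Wissenschaften, vol. 355, Springer (2020).

\bibitem{BrzMa} T. Brzezi\'nski and S. Majid, Quantum group gauge theory on quantum spaces, Commun. Math. Phys. 157 (1993) 591--638.

\bibitem{CCC} G. Carnovale, N. Ciccoli and E. Collacciani, The versatility of the Drinfeld double of a finite group, arXiv:2410.11978.

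\bibitem{DPR} R. Dijkgraaf, V. Pasquier and P. Roche, Quasi Hopf algebras, group cohomology and orbifold models, Nucl. Phys. B Proc. Suppl. 18B (1990) 60--72.

\bibitem{Doi} Y. Doi, Homological coalgebra, J. Math. Soc. Japan 33 (1981) 31--50.

\bibitem{GovZha} A.R. Gover and R.B. Zhang, Geometry of quantum homogeneous vector bundles and representation theory of quantum groups I, arXiv:q-alg/9705016.

\bibitem{IngSch} S. Inglima and B.J. Schroers, Non-commutative waves for gravitational anyons, arXiv:1804.05782.

\bibitem{Kit} A.Yu. Kitaev, Fault-tolerant quantum computation by anyons, Ann. Phys. 303 (2003) 2--30.

\bibitem{KSSB} T.H. Koornwinder, B.J. Schroers, J.K. Slingerland and F.A. Bais, Fourier transform and the Verlinde formula for the quantum double of a finite group, arXiv:math/9904029.

\bibitem{Lus} G. Lusztig, Leading coefficients of character values of Hecke algebras, Proc. Sympos. Pure Math. 47, Part 2 (1987) 235--262.

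\bibitem{MaMc} S. Majid and L.S. McCormack, Quantum geometric Wigner construction for $D(G)$ and braided racks, arXiv:2407.11835. Numbering and comments refer to the text marked Ver.~1.06.

\bibitem{Ser} J.-P. Serre, {\em Linear Representations of Finite Groups}, Graduate Texts in Mathematics, vol. 42, Springer (1977).

\bibitem{Whi} J.H.C. Whitehead, Combinatorial homotopy II, Bull. Amer. Math. Soc. 55 (1949) 453--496.

\bibitem{Wig} E. Wigner, On unitary representations of the inhomogeneous Lorentz group, Ann. of Math. 40 (1939) 149--204.

\bibitem{Wil} S. Willerton, The twisted Drinfeld double of a finite group via gerbes and finite groupoids, Algebr. Geom. Topol. 8 (2008) 1419--1457.

\bibitem{Wit} S.J. Witherspoon, The representation ring of the quantum double of a finite group, J. Algebra 179 (1996) 305--329.

\end{thebibliography}

\end{document}
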